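\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\m{\mathbf m}
\def\n{\mathbf n}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\lct{\operatorname{lct}}
\def\DP{\operatorname{DP}}
\def\vol{\operatorname{vol}}

\subjclass[2020]{Primary 13H15; Secondary 13B22, 32S05}

\begin{document}
\title{Monomial counting and diagonal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Bivi\`a-Ausina: an ideal of $\O_n$ of finite colength is diagonal exactly when the log canonical threshold of its term ideal equals the sum of the ratios of its consecutive mixed multiplicities. The proof rests on a count of monomials and a summation by parts. It uses neither the Demailly--Pham inequality, nor Rees' multiplicity theorem, nor pluripotential theory.
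\end{abstract}

\maketitle

\section{Introduction}

Let $\O_n=\C\{x_1,\dots,x_n\}$ be the ring of convergent power series, with maximal ideal $\m$, and let $I=\langle g_1,\dots,g_s\rangle$ be an ideal of finite colength. Such ideals are always assumed to be proper. The {\it log canonical threshold} of $I$ is
$$
\lct(I)=\sup\big\{c>0: (|g_1|^2+\cdots+|g_s|^2)^{-c}\text{ is integrable near }0\big\},
$$
and its {\it multiplicity} is $e(I)=\lim_{t\to\infty}n!\,t^{-n}\dim_\C\O_n/I^t$.

We write $e_j(I)$ for the mixed multiplicity of $j$ copies of $I$ and $n-j$ copies of $\m$, so that $e_0(I)=1$ and $e_n(I)=e(I)$. We need two textbook facts about these numbers. The first, due to Risler and Teissier, may serve as their definition: for $1\leq j\leq n$,
\begin{equation}\label{section}
e_j(I)=e(I|_L)\quad\text{for a generic linear subspace $L\subseteq\C^n$ of dimension $j$}
\end{equation}
(see \cite{T} or \cite[\S17.4]{HS}). The second, due to Teissier and to Rees and Sharp, is that the ratios $q_j=e_{j-1}(I)/e_j(I)$ satisfy
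\begin{equation}\label{ratios}
q_1\geq q_2\geq\cdots\geq q_n>0
\end{equation}
(see \cite{RS} or \cite[Theorem 17.7.2]{HS}). We set $\DP(I)=q_1+\cdots+q_n$.

Demailly and Pham \cite{DP} showed that $\DP(I)\leq\lct(I)$. In connection with the equality case, Bivi\`a-Ausina \cite[Theorem 13]{B} proved that $\DP(I)=\lct(I^0)$, where $I^0$ is the term ideal of $I$, if and only if $I$ has the same integral closure as some ideal $\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$. Our purpose is to simplify the proof of this result, which is Theorem \ref{main} below.

The proof in \cite{B} first determines the equality case of a monotonicity lemma of \cite{DP} (see \cite[Proposition 10]{B}) and combines it with Rees' multiplicity theorem. It then settles the monomial case, by comparing a power of $I$ with an ideal of pure powers, and reaches arbitrary ideals through the Demailly--Pham inequality. The monomial case also follows from a theorem of Rashkovskii \cite[Theorem 1.5]{Ra}. His short proof uses the same monotonicity lemma, observes that strictness matters only for $e_n$, and concludes by a uniqueness theorem for the complex Monge--Amp\`ere operator. Recently Pham \cite[Corollary 1.2]{P} and Baily \cite[Corollary A]{Ba} proved that $\DP(I)=\lct(I)$ holds exactly when $I$ is diagonal in {\it some} coordinate system. That deeper result, which we do not reprove, is obtained by pluripotential theory in \cite{P} and by birational geometry in \cite{Ba}.

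From \cite{DP}, \cite{Ra} and \cite{B} we keep the comparison with a simplex cut out by a supporting hyperplane, and from \cite{Ra} the idea of aiming only at $e_n$. The main simplification is that no rigidity theorem has to be quoted. In Section \ref{count} we bound the numbers $e_j(I)$ from below by counting monomials. In Section \ref{diagonal} we show that the same count, repeated in all linear coordinates on a ramified covering, determines $\overline I$ when the bound for $e_n(I)$ is attained. One summation by parts then replaces the monotonicity lemma and its equality case, and monomial ideals need no separate treatment. Beyond basic commutative algebra, we quote only (\ref{section}), (\ref{ratios}) and Howald's formula, all three of which are also used in \cite{B}.

\section{Newton polyhedra and mixed multiplicities}\label{count}

The {\it support} of a series $\sum_kc_kx^k$ is the set of exponents $k$ with $c_k\neq0$. The {\it Newton polyhedron} $\Gamma_+(I)$ is the convex hull of the supports of all elements of $I$. It is a closed polyhedron, stable under adding vectors of $\R^n_{\geq0}$, and each of its vertices lies in the support of an element of $I$. If $I$ has finite colength, then $\Gamma_+(I)$ meets every coordinate axis, so its complement in $\R^n_{\geq0}$ is bounded.

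For a real vector $a=(a_1,\dots,a_n)\in\R^n_{>0}$ we put
$$
\Gamma_a=\Big\{k\in\R^n_{\geq0}:\ \frac{k_1}{a_1}+\cdots+\frac{k_n}{a_n}\geq1\Big\}.
$$
The vertices of $\Gamma_a$ are the points $(0,\dots,a_i,\dots,0)$. The next lemma is a form of the classical volume bound for multiplicities (compare \cite{K} and \cite{BFS}).

\begin{lem}\label{volume}
Let $I\subseteq\O_n$ be an ideal of finite colength with $\Gamma_+(I)\subseteq\Gamma_a$. Then $e(I)\geq a_1\cdots a_n$. If equality holds, then for each $i$ the number $a_i$ is an integer and the monomial $x_i^{a_i}$ occurs in some element of $I$.
\end{lem}

\begin{proof}
Let $\Gamma=\Gamma_+(I)$. By convexity, every element of $I^t$ has its support in $t\Gamma$. Hence the monomials $x^k$ with $k\notin t\Gamma$ are linearly independent modulo $I^t$. Counting them and letting $t\to\infty$, we get
$$
e(I)\geq n!\vol(\R^n_{\geq0}\smallsetminus\Gamma)\geq n!\vol(\R^n_{\geq0}\smallsetminus\Gamma_a)=a_1\cdots a_n.
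$$
In case of equality, $\Gamma_a\smallsetminus\Gamma$ has volume zero. Being closed, $\Gamma$ then contains the interior of $\Gamma_a$, and so $\Gamma=\Gamma_a$. Thus each point $(0,\dots,a_i,\dots,0)$ is a vertex of $\Gamma$.
\end{proof}

\begin{cor}\label{mixed}
Let $I\subseteq\O_n$ be an ideal of finite colength with $\Gamma_+(I)\subseteq\Gamma_a$, where $a_1\leq\cdots\leq a_n$. Then $e_j(I)\geq a_1\cdots a_j$ for $j=1,\dots,n$. These are equalities if the $a_i$ are integers and $I=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$.
\end{cor}

\begin{proof}
Give $x_i$ the weight $1/a_i$, so that all monomials occurring in elements of $I$ have weight at least $1$. On a generic subspace $L$ of dimension $j$, the functions $x_1,\dots,x_j$ are coordinates. Restriction to $L$ replaces each $x_i$ with $i>j$ by a linear combination of $x_1,\dots,x_j$, whose weights are at least $1/a_i$. Hence $\Gamma_+(I|_L)\subseteq\Gamma_{(a_1,\dots,a_j)}$, and the inequality follows from (\ref{section}) and Lemma \ref{volume}. If $I=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$, then $I|_L$ contains $\langle x_1^{a_1},\dots,x_j^{a_j}\rangle$, so also $e(I|_L)\leq a_1\cdots a_j$.
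\end{proof}

\section{Ramified coverings and diagonal ideals}\label{diagonal}

We denote integral closure by a bar. The {\it term ideal} of $I$ is $I^0=\langle x^k:k\in\Gamma_+(I)\cap\Z^n\rangle$, and it has the same Newton polyhedron as $I$. Both $\Gamma_+(I)$ and the numbers $e_j(I)$ depend only on $\overline I$ (see \cite[\S1.4 and \S17.4]{HS}).

\begin{defn}\cite{B}
An ideal $I\subseteq\O_n$ is {\it diagonal} if $\overline I=\overline{\langle x_1^{a_1},\dots,x_n^{a_n}\rangle}$ for some $a\in\Z^n_{\geq1}$.
\end{defn}

The log canonical threshold enters the argument only through Howald's formula.

\begin{thm}\label{howald}\cite{H}
If $K\subseteq\O_n$ is a monomial ideal of finite colength, then $1/\lct(K)$ is the least $\mu>0$ such that $(\mu,\dots,\mu)\in\Gamma_+(K)$.
\end{thm}

The equality case of Lemma \ref{volume} speaks only about the coordinate axes. When all the $a_i$ are equal, however, any line can be taken as an axis. We reach that situation by the substitution that is customary for weighted homogeneous maps (see for instance \cite[\S12]{AGV}).

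\begin{prop}\label{rigid}
Let $I\subseteq\O_n$ be an ideal of finite colength. If $\Gamma_+(I)\subseteq\Gamma_a$ and $e(I)=a_1\cdots a_n$ for some $a\in\R^n_{>0}$, then $I$ is diagonal.
\end{prop}

\begin{proof}
The $a_i$ are integers, by Lemma \ref{volume}. Let $H=\langle x_1^{a_1},\dots,x_n^{a_n}\rangle$ and $r=a_1\cdots a_n$. We embed $\O_n$ in $S=\C\{y_1,\dots,y_n\}$ by $x_i=y_i^{r/a_i}$. Then $S$ is a free $\O_n$-module of rank $r^{n-1}$, with basis the monomials $y^k$ such that $k_i<r/a_i$ for all $i$. Let $\n$ be the maximal ideal of $S$ and let $J=IS$. Since $\Gamma_+(I)\subseteq\Gamma_a$ and $\dim_\C S/J^t=r^{n-1}\dim_\C\O_n/I^t$, we have
\begin{equation}\label{upstairs}
J\subseteq\n^r\qquad\text{and}\qquad e(J)=r^n.
\end{equation}

These conditions do not involve the coordinates of $S$. Given $v\in\C^n\smallsetminus\{0\}$, choose linear coordinates in which $v=(1,0,\dots,0)$ and apply Lemma \ref{volume} to $J$ and $(r,\dots,r)$. It gives an element of $J$ whose homogeneous part of degree $r$ does not vanish at $v$. So the parts of degree $r$ of the elements of $J$ have no common zero other than $0$. By the Nullstellensatz, the ideal they generate in $\C[y_1,\dots,y_n]$ contains all forms of some degree $N$, and we may take $N\geq nr$.

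Put $M=\n^{N-r}$. Then $\n^N=JM+\n^{N+1}$, so $\n^N=JM$ by Nakayama's lemma. Moreover, every monomial of degree $N$ is divisible by some $y_i^r=x_i^{a_i}$. Therefore
$$
IM=\n^N=HM.
$$
As a nonzero submodule of $S$, the $\O_n$-module $M$ is finitely generated and faithful. For such a module, an inclusion $fM\subseteq KM$, with $f\in\O_n$ and $K$ an ideal, implies $f\in\overline K$; this is the determinant trick \cite[Corollary 1.1.8]{HS}. Hence $I\subseteq\overline H$ and $H\subseteq\overline I$, that is, $\overline I=\overline H$.
\end{proof}

\begin{thm}\label{main}\cite[Theorem 13]{B}
For an ideal $I\subseteq\O_n$ of finite colength, the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ is diagonal;
\item[(b)] $\lct(I^0)=\DP(I)$.
\end{enumerate}
\end{thm}

\begin{proof}
Neither condition is affected by permuting the variables.

(a)$\Rightarrow$(b). Let $\overline I=\overline{\langle x_1^{a_1},\dots,x_n^{a_n}\rangle}$ with $a_1\leq\cdots\leq a_n$. Then $\Gamma_+(I)=\Gamma_a$, so $\lct(I^0)=\sum_j1/a_j$ by Theorem \ref{howald}. Corollary \ref{mixed} gives $e_j(I)=a_1\cdots a_j$, so $\DP(I)=\sum_j1/a_j$ as well.

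(b)$\Rightarrow$(a). Let $\mu=1/\lct(I^0)$. By Theorem \ref{howald}, the point $(\mu,\dots,\mu)$ lies on the boundary of $\Gamma_+(I)$. Hence there is a vector $w\neq0$ such that $\sum_iw_ik_i\geq\mu\sum_iw_i$ for all $k\in\Gamma_+(I)$. Since $\Gamma_+(I)$ is stable under adding vectors of $\R^n_{\geq0}$, all $w_i$ are nonnegative, and we rescale $w$ so that $\mu\sum_iw_i=1$. Since $\Gamma_+(I)$ meets every axis, all $w_i$ are then positive. With $a_i=1/w_i$ we obtain
$$
\Gamma_+(I)\subseteq\Gamma_a\qquad\text{and}\qquad\lct(I^0)=\frac1{a_1}+\cdots+\frac1{a_n},
$$
and we may assume that $a_1\leq\cdots\leq a_n$.

Let $\delta_0=0$ and $\delta_j=\log\big(e_j(I)/(a_1\cdots a_j)\big)$ for $j=1,\dots,n$. By Corollary \ref{mixed}, $\delta_j\geq0$. Recalling that $q_j=e_{j-1}(I)/e_j(I)$ and using $\exp(s)\geq1+s$, we find
$$
\frac1{a_j}=q_j\exp(\delta_j-\delta_{j-1})\geq q_j+q_j(\delta_j-\delta_{j-1}).
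$$
We add these inequalities and apply (\ref{ratios}):
\begin{equation}\label{gap}
\lct(I^0)-\DP(I)\geq\sum_{j=1}^{n-1}(q_j-q_{j+1})\delta_j+q_n\delta_n\geq q_n\delta_n\geq0.
\end{equation}
Thus (b) forces $\delta_n=0$, which means that $e(I)=a_1\cdots a_n$. By Proposition \ref{rigid}, $I$ is diagonal.
\end{proof}

\begin{rem}
(i) Condition (b) was not used in deriving (\ref{gap}). So for every ideal $I$ of finite colength, with $a$ chosen as above, the proof also gives the inequality $\DP(I)\leq\lct(I^0)$ with a remainder:
\begin{equation}\label{remainder}
\lct(I^0)-\DP(I)\geq\frac{e_{n-1}(I)}{e(I)}\log\frac{e(I)}{a_1\cdots a_n}\geq0.
\end{equation}

(ii) A tangent line estimate followed by summation by parts, as in (\ref{gap}), is the classical way of proving the majorization inequalities of Karamata, Tomi\'c and Weyl (see \cite{MOA} for these inequalities). The statement of Proposition \ref{rigid} is not new either: once the $a_i$ are known to be integers, it is a special case of Rees' multiplicity theorem \cite{Re} (see also \cite{BFS}). What matters here is that this case follows from Lemma \ref{volume}, which is needed in any event.
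\end{rem}

We close with an example showing what the covering detects.

\begin{ex}
Let $I=\langle x_1^2-x_2^3,\,x_2^4\rangle\subseteq\O_2$. Then $\Gamma_+(I)=\Gamma_{(2,3)}$, so the Newton polyhedron does not distinguish $I$ from $\langle x_1^2,x_2^3\rangle$, and counting monomials in $\O_2$ gives only $e(I)\geq6$. The substitution $x_1=y_1^3$, $x_2=y_2^2$ leads to $J=\langle y_1^6-y_2^6,\,y_2^8\rangle$, whose parts of degree $6$ vanish at $(1,1)$. In the coordinates $(y_1-y_2,y_2)$, the polyhedron $\Gamma_+(J)$ has vertices $(6,0)$, $(1,5)$ and $(0,8)$. The count now gives $6e(I)=e(J)\geq38$, so $e(I)>6$ and $I$ is not diagonal. In fact $e_1(I)=2$ and $e(I)=8$. Hence $\DP(I)=\frac34$ and $\lct(I^0)=\frac56$, and (\ref{remainder}) reads $\frac1{12}\geq\frac14\log\frac43$.
\end{ex}

\end{document}
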